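# A short proof of Dalibard's homogenization theorem for linear transport in a stationary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalibard described the behaviour of the Liouville equation with a rapidly oscillating stationary potential and ill-prepared data. We give a short, self-contained proof of her theorem for all locally integrable stationary data. After a measure-preserving change of variables, the solution and its two-scale approximation differ by a random translation of the initial datum. The mean ergodic theorem shows that this translation is small, and continuity of translations in $L^1$ gives the convergence.

## 1. The theorem and its history

### Setting

Let $(\tau_y)_{y\in\mathbb R^N}$ be a jointly measurable, measure-preserving group action on a probability space $(\Omega,\mathcal F,\mathbb P)$. Ergodicity will not be needed. Write
$$
Z=\mathbb R^N\times\Omega,\qquad z=(\xi,\omega),\qquad d\mu=d\xi\,d\mathbb P,\qquad \tau_yz=(\xi,\tau_y\omega).
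$$
A function $k(y,z)$ is *stationary* if $k(y,z)=K(\tau_yz)$, where $K=k(0,\cdot)$. We use lower and upper case letters in this way also when other variables are present. Throughout, $L^1_{\rm loc}$ means integrable on $C\times\Omega$ for every compact set $C$ of the Euclidean variables.

Let $u(y,\omega)$ be a measurable stationary potential with $0\le u\le u_{\max}$, whose gradient is almost surely locally Lipschitz in $y$. We discard the exceptional set of $\omega$, which is $\tau$-invariant. We study
$$
\partial_tf^\varepsilon+\xi\cdot\nabla_xf^\varepsilon-\frac1\varepsilon\nabla_yu\Big(\frac x\varepsilon,\omega\Big)\cdot\nabla_\xi f^\varepsilon=0,
\qquad f^\varepsilon(0,x,z)=f_0\Big(x,\frac x\varepsilon,z\Big).\tag{1}
$$
In the fast variables $s=t/\varepsilon$ and $y=x/\varepsilon$, the equation reads
$$
\partial_sk+\xi\cdot\nabla_yk-\nabla_yu\cdot\nabla_\xi k=0.\tag{2}
$$
Its backward characteristic flow is $\Phi_s(y,\xi,\omega)=(Y_s,\Xi_s,\omega)$, where
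$$
\dot Y=-\Xi,\qquad \dot\Xi=\nabla_yu(Y,\omega),\qquad (Y_0,\Xi_0)=(y,\xi).
$$

As in [D], we use the classical method of characteristics. The flow conserves $\frac12|\xi|^2+u$, so it exists for all $s\in\mathbb R$. It is jointly measurable, being the limit of its Euler approximations, and it preserves $dy\,d\mu$ by Liouville's theorem. For $k_0\in L^1_{\rm loc}$ and almost every $\omega$, the unique distributional solution of (2) in $L^\infty_{\rm loc}(L^1_{\rm loc})$ with datum $k_0$ is $k_0\circ\Phi_s$.

Let $\mathbb K$ be the space of $k(y,z)\in L^1_{\rm loc}$ that are almost surely time-independent solutions of (2). For stationary $k\in L^1_{\rm loc}$, put
$$
Pk=\lim_{\lambda\to\infty}\frac1\lambda\int_0^\lambda k\circ\Phi_s\,ds\quad\text{in }L^1_{\rm loc}.
$$
This is the definition adopted in [D, Remark 2.3]. We prove below that the limit exists. Finally, set
$$
\xi^\sharp=P(\xi),\qquad \mathbb K^\perp=\{Pk-k:\ k\in L^1_{\rm loc}\text{ stationary}\}.
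$$

**Theorem** (Dalibard [D, Theorem 1]). *Let $f_0(x,y,z)\in L^1_{\rm loc}(\mathbb R^{3N};L^1(\Omega))$ be stationary in $y$. There are functions $f(t,x,y,z)$ and $g(t,x;s,y,z)$, stationary in $y$ and independent of $\varepsilon$, such that*
$$
f^\varepsilon(t,x,z)=f\Big(t,x,\frac x\varepsilon,z\Big)+g\Big(t,x;\frac t\varepsilon,\frac x\varepsilon,z\Big)+r^\varepsilon(t,x,z)
$$
*and the following hold for every $T>0$.*

**(a)** *$f(t)$ and $g(t;s)$ are bounded in $L^1_{\rm loc}$, uniformly in $t\in[0,T]$ and $s\ge0$.*

**(b)** *For all $t,s$ and almost every $x$, we have $f(t,x,\cdot)\in\mathbb K$ and $g(t,x;s,\cdot)\in\mathbb K^\perp$.*

**(c)** *For all $t$ and almost every $x$, the function $g(t,x;\cdot)$ solves (2).*

**(d)** *Both $f$ and $g$ solve $(\partial_t+\xi^\sharp\cdot\nabla_x)\phi=0$, with $f|_{t=0}=Pf_0$ and $g|_{t=s=0}=f_0-Pf_0$.*

**(e)** *As $\varepsilon\to0$, $r^\varepsilon(t)\to0$ in $L^1_{\rm loc}$, uniformly in $t\in[0,T]$.*

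**(f)** *As $\varepsilon\to0$, $\int_0^Tg(t,x;t/\varepsilon,x/\varepsilon,z)\,dt\to0$ in $L^1_{\rm loc}$.*

### Previous work

Frénod and Hamdache [FH] treated periodic potentials. The theorem above is due to Dalibard, and hers is the only proof of it that I know. The flow $\theta_s$ used below, the description of $P$ by time averages, and the profiles $f$ and $g$ all come from her paper.

Later related results concern other settings. Bostan [B] uses the mean ergodic theorem for stiff deterministic transport equations with ill-prepared data. Briane and Hervé [BH] characterize weak homogenization for periodic divergence-free velocity fields. The change of variables $U_\varepsilon$ below is the stochastic unfolding of Heida, Neukamm and Varga [HNV], which goes back to two-scale convergence in the mean [BMW]. We use no result from any of these papers.

### What is new

The contribution is the proof. Its main point is the exact formula (8) for the remainder, which is valid for all data at once.

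| Step | Proof in [D] | This proof |
|---|---|---|
| Group law and invariant measure on $Z$ | Computation with an auxiliary weight and the reversed flow (Lemma 2.1) | Read off from the conjugacy (3) |
| Ergodic input | Birkhoff's pointwise theorem | Mean ergodic theorem, proved in one paragraph |
| Remainder (e) | Four classes of data in turn, with stability estimates for $f^\varepsilon$, $f$ and $g$ (§§3.1–3.3) | The identity (8) |
| Time average (f) | A weighted limit, obtained by a second tensor-product approximation (Remark 3.1) | The inequality (9) |

The argument in [D, §3.3] is written for data in $L^1_{\rm loc}(\mathbb R^{2N}_{x,\xi};L^\infty(\mathbb R^N_y\times\Omega))$, and its stability estimate for $f^\varepsilon$ uses that norm. The proof below directly covers the larger class in the statement.

## 2. Three lemmas

The bijection
$$
U_\varepsilon(x,z)=(x,\tau_{x/\varepsilon}z)
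$$
preserves $dx\,d\mu$, by Fubini's theorem, and does not move $(x,\xi)$. It therefore preserves null sets and every $L^1_{\rm loc}$ seminorm. In particular, taking $\varepsilon=1$, bounds and convergence in $L^1_{\rm loc}$ for stationary functions $k$ are equivalent to the same statements for $K$.

On $Z$ define
$$
v(z)=\xi,\qquad H(z)=\tfrac12|\xi|^2+u(0,\omega),\qquad \theta_sz=\big(\Xi_s(0,z),\,\tau_{Y_s(0,z)}\omega\big),
$$
and put
$$
V_sK=K\circ\theta_s,\qquad A_\lambda K=\frac1\lambda\int_0^\lambda V_sK\,ds,\qquad A_0K=K.
$$
All time integrals are pointwise integrals of jointly measurable functions. By Fubini's theorem, an identity that holds almost everywhere at each fixed time may be used under such an integral.

**Lemma 1.** *The maps $\theta_s$ form a group that preserves $\mu$ and $H$, and*
$$
U_1\Phi_sU_1^{-1}(y,z)=\big(y-sA_sv(z),\ \theta_sz\big).\tag{3}
$$

*Proof.* Stationarity of $u$ and uniqueness for the ODE give
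$$
Y_s(y,z)=y+Y_s(0,\tau_yz),\qquad \Xi_s(y,z)=\Xi_s(0,\tau_yz).
$$
Hence $U_1\Phi_sU_1^{-1}(y,z)=(y+Y_s(0,z),\theta_sz)$. Since $\dot Y_s(0,z)=-v(\theta_sz)$, this is (3).

The left side of (3) is a group preserving $dy\,d\mu$. So its second component $\theta_s$ is a group. For measurable $E\subset Z$, the preimage of $[0,1]^N\times E$ under (3) consists of one unit cube over each point of $\theta_s^{-1}E$. Thus $\mu(\theta_s^{-1}E)=\mu(E)$. Finally, $H\circ\theta_s=H$ is conservation of energy. ∎

The sets $Z_c=\{H\le c\}$ are therefore invariant. Each is bounded in $\xi$, so it has finite measure, and $\{|\xi|\le R\}\subset Z_c$ when $c\ge R^2/2+u_{\max}$. We write $\|\cdot\|_1$ for the norm of $L^1(Z_c)$. We call $K$ *invariant* if $V_sK=K$ almost everywhere for each $s$.

The next lemma is the mean ergodic theorem, with F. Riesz's classical proof.

**Lemma 2.** *As $\lambda\to\infty$, the operators $A_\lambda$ converge strongly on $L^1(Z_c)$ to a contraction $P$, and $V_sP=PV_s=P^2=P$.*

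*Proof.* If $K$ is invariant, then $A_\lambda K=K$. If $K=V_sB-B$, then $\|A_\lambda K\|_1\le2|s|\,\|B\|_1/\lambda\to0$. A function in $L^2$ that is orthogonal to all $V_sB-B$ with $B\in L^2$ is invariant, because $V_s^*=V_{-s}$. So functions of these two kinds span a dense subspace of $L^2(Z_c)$, hence of $L^1(Z_c)$. The assertions hold on this span, and they extend to $L^1(Z_c)$ because $A_\lambda$ and $V_s$ are contractions. ∎

The limits for different $c$ are consistent, so $P$ is defined on $L^1_{\rm loc}(Z)$. By (3), the solution of (2) with stationary datum $k$ is
$$
k\circ\Phi_s(y,z)=(V_sK)(\tau_yz).\tag{4}
$$
Thus the limit $Pk$ of Section 1 exists and equals $(PK)(\tau_yz)$. Moreover,
$$
k\in\mathbb K\iff K\text{ is invariant},\tag{5}
$$
since both conditions say that the unique solution (4) does not depend on $s$.

We now add the slow variable $x$. Let $X=L^1(\mathbb R^N\times Z_c)$, with norm $\|\cdot\|$, and let $V_s$ and $A_\lambda$ act in $z$ only. For $F\in X$, apply Lemma 2 to almost every slice $F(x,\cdot)$. Dominated convergence in $x$ shows that $A_\lambda F$ is Cauchy in $X$. So Lemma 2 also holds on $X$, with $P$ acting slice by slice.

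For a measurable function $h(z)$ with values in $\mathbb R^N$, define the *random translation*
$$
(S_hF)(x,z)=F(x-h(z),z).
$$
Like $V_s$, it is an isometry of $X$. Substitution gives
$$
S_hS_{h'}=S_{h+h'},\qquad V_sS_h=S_{V_sh}V_s.\tag{6}
$$

**Lemma 3.** *For $F\in X$, the modulus*
$$
m_F(\delta)=\sup\{\|S_hF-F\|:\ \|h\|_1\le\delta\}
$$
*tends to $0$ as $\delta\to0$.*

*Proof.* Any sequence $h_n\to0$ in $L^1(Z_c)$ has a subsequence that tends to $0$ almost everywhere. Along it, continuity of translations in $L^1(\mathbb R^N)$ gives
$$
\int|F(x-h_n(z),z)-F(x,z)|\,dx\to0\quad\text{for almost every }z.
$$
This integral is at most $2\int|F(x,z)|\,dx$. By dominated convergence, $\|S_{h_n}F-F\|\to0$ along the subsequence, which proves the lemma. ∎

## 3. Proof of the theorem

**The solution and the profiles.** Let $w=Pv$, so that $\xi^\sharp(y,z)=w(\tau_yz)$. Since $w$ is invariant, (6) shows that $S_{tw}$ commutes with every $V_s$. Hence it commutes with $A_\lambda$ and with $P$.

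The function $f^\varepsilon(\varepsilon s,\varepsilon y,z)$ solves (2) with datum $F_0(\varepsilon y,\tau_yz)$. Composing this datum with $\Phi_s$ and using (3), we obtain $f^\varepsilon(t)=F^\varepsilon(t)\circ U_\varepsilon$, where $F^\varepsilon$ is given by the first formula below. With $G_0=F_0-PF_0$, we define the profiles by the other two:
$$
F^\varepsilon(t)=S_{tA_{t/\varepsilon}v}\,V_{t/\varepsilon}F_0,\qquad
F(t)=S_{tw}PF_0,\qquad
G(t;s)=V_sS_{tw}G_0.\tag{7}
$$
These are jointly measurable functions once we fix measurable representatives of $w$ and $PF_0$. Let $f$ and $g$ be the stationary functions corresponding to $F$ and $G$. Then
$$
r^\varepsilon(t)=R^\varepsilon(t)\circ U_\varepsilon,\qquad\text{where}\quad R^\varepsilon(t)=F^\varepsilon(t)-F(t)-G(t;t/\varepsilon).
$$

**Localization.** On $Z_c$ we have $|v|\le\sqrt{2c}$, and hence the same bound for $A_\lambda v$ and $w$. So for $0\le t\le T$, $|x|\le\rho$ and $z\in Z_c$, the functions (7) depend only on the restriction of $F_0$ to
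$$
\{|x|\le \rho+T\sqrt{2c}\}\times Z_c.
$$
As $T$, $\rho$ and $c$ are arbitrary, we may replace $F_0$ by this restriction. Thus we may assume that $F_0\in X$.

**Proof of (a)–(d).** By (7), $\|F(t)\|\le\|F_0\|$ and $\|G(t;s)\|\le2\|F_0\|$. This gives (a).

The commutation relations give $PF(t)=F(t)$ and $PG(t;s)=0$. By the first identity, $F(t,x,\cdot)$ is invariant for almost every $x$, so $f(t,x,\cdot)\in\mathbb K$ by (5). By the second, $g=P(-g)-(-g)\in\mathbb K^\perp$. This gives (b).

Assertion (c) is (4) with $K=(S_{tw}G_0)(x,\cdot)$.

For each $s$ and almost every $z$, both $F$ and $G$ have the form $\varphi(x-tw(z))$, where $\varphi\in L^1(\mathbb R^N)$ is $PF_0(\cdot,z)$ or $G_0(\cdot,\theta_sz)$ respectively. So they solve $(\partial_t+w\cdot\nabla_x)\phi=0$ in distributions, with $F(0)=PF_0$ and $G(0;0)=G_0$. Replacing $z$ by $\tau_yz$ gives (d).

**Proof of (e).** Put $s=t/\varepsilon$ and $h=tV_{-s}(A_sv-w)$. By (6) and $V_sP=P$,
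$$
F^\varepsilon(t)=S_{tw}V_s\,S_hF_0,\qquad F(t)+G(t;s)=S_{tw}V_s\,F_0.
$$
Since $S_{tw}V_s$ is an isometry and $\theta_{-s}$ preserves $\mu$,
$$
\boxed{\ \|R^\varepsilon(t)\|=\|S_hF_0-F_0\|,\qquad \|h\|_1=t\,\|A_{t/\varepsilon}v-w\|_1.\ }\tag{8}
$$
Considering $t\le\sqrt\varepsilon$ and $t\ge\sqrt\varepsilon$ separately, we get for all $t\in[0,T]$
$$
\|h\|_1\le\delta_\varepsilon:=2\sqrt\varepsilon\,\|v\|_1+T\sup_{\lambda\ge\varepsilon^{-1/2}}\|A_\lambda v-w\|_1.
$$
By Lemma 2, $\delta_\varepsilon\to0$. By Lemma 3, $\sup_{0\le t\le T}\|R^\varepsilon(t)\|\le m_{F_0}(\delta_\varepsilon)\to0$. Composing with $U_\varepsilon$ gives (e).

**Proof of (f).** The operators $Q_t=V_{t/\varepsilon}S_{tw}$ form a group of isometries, and $G(t;t/\varepsilon)=Q_tG_0$. Cut $[0,T]$ into $n$ intervals of length $\delta=T/n$. By the group law, the integrals of $Q_tG_0$ over these intervals all have the same norm. On the first interval,
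$$
\|Q_tG_0-V_{t/\varepsilon}G_0\|=\|S_{tw}G_0-G_0\|\le m_{G_0}(\delta\|w\|_1).
$$
Therefore
$$
\Big\|\int_0^TQ_tG_0\,dt\Big\|
\le n\Big\|\int_0^\delta Q_tG_0\,dt\Big\|
\le T\,\|A_{\delta/\varepsilon}G_0\|+T\,m_{G_0}(\delta\|w\|_1).\tag{9}
$$
For fixed $n$, the first term on the right tends to $T\|PG_0\|=0$ as $\varepsilon\to0$. The second does not depend on $\varepsilon$, and it tends to $0$ as $n\to\infty$ by Lemma 3. So the left side tends to $0$ with $\varepsilon$. Composing with $U_\varepsilon$, which does not depend on $t$, gives (f). ∎

**Remark (the other description of $P$).** Before adopting time averages, [D, Definition 1.1] describes $Pk$ as the stationary element of $\mathbb K$ such that $\int(Pk-k)\,b\,d\mu=0$ for all bounded stationary $b\in\mathbb K$ with compact support in $\xi$. This is the same operator. Indeed, $B$ is invariant by (5), so $\int(A_\lambda K-K)B\,d\mu=0$, and we let $\lambda\to\infty$. For uniqueness, the difference $D$ of two candidates is invariant, and testing with $B=\mathbf 1_{Z_c}\operatorname{sgn}D$ for every $c$ gives $D=0$.
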